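\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\caa}{\mathscr A}
\newcommand{\cpp}{\mathscr P}
\newcommand{\cnn}{\mathscr N}
\newcommand{\cgg}{\mathscr G}
\newcommand{\ctt}{\mathscr T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\card}{card}

\title[ReLU networks on the embedding line]{Deep ReLU networks on the Sobolev embedding line: fat chains and sharp approximation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le p\le\infty$, $0<q<p$ and $s=d(1/q-1/p)$, so that Sobolev and Besov spaces of smoothness $s$ and integrability $q$ lie on the embedding line of $L^p$. We consider the worst case error in $L^p([0,1]^d)$ when the unit ball of such a space is approximated by ReLU networks with $n$ parameters and arbitrary depth. For smoothness $s+\varepsilon$ with a fixed $\varepsilon>0$, this error is known to be of order $n^{-2(s+\varepsilon)/d}$, the square of the classical rate, cf.\ J.W.~Siegel \cite{Si}. We ask whether the doubling of the exponent persists on the line.

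The answer is negative. Whenever $W^{s,q}$ or $B^s_{q,q}$ embeds into $L^p$, the error is of exact order $n^{-s/d}$, and no family with $n$ real parameters that is definable in an o-minimal structure does better. We also describe the passage between the two regimes. In particular, for $B^{s+\varepsilon}_{q,q}$ and $p<\infty$ the error is of order $(n+\varepsilon n^2)^{-(s+\varepsilon)/d}$, uniformly in $0\le\varepsilon\le1$. The proofs rest on a decomposition of the dyadic tree into fat chains and rings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem in the theory of neural networks is to determine how well they approximate the classical smoothness classes. We begin with an account of what is known.

D.~Yarotsky \cite{Y17} showed that ReLU networks with $n$ parameters approximate functions of $d$ variables and smoothness $s$ uniformly at the rate $n^{-s/d}$, up to a logarithm. T.~Suzuki \cite{Su} treated Besov spaces. Then D.~Yarotsky \cite{Y18} discovered that very deep networks can double the exponent. The reason is that a single weight can store many binary digits, which the network recovers by the bit extraction method of P.~Bartlett, V.~Maiorov, R.~Meir \cite{BMM}. This was extended to higher smoothness by D.~Yarotsky, A.~Zhevnerchuk \cite{YZ} and J.~Lu, Z.~Shen, H.~Yang, S.~Zhang \cite{LSYZ}; see also the survey R.~DeVore, B.~Hanin, G.~Petrova \cite{DHP}.

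J.W.~Siegel \cite{Si} proved that $n^{-2s/d}$ is the exact order of the error in $L^p$ for Sobolev and Besov spaces of integrability $q$, provided that
\begin{equation}\label{eq:strict}
s/d>1/q-1/p.
\end{equation}
Y.~Yang \cite{Ya} obtained the corresponding result for networks of varying width and depth, under the same condition.

Equality in \eqref{eq:strict} defines the embedding line. There the embedding into $L^p$ is not compact, and the spaces are the natural ones for nonlinear approximation. They arise for $n$-term wavelet approximation in R.~DeVore, B.~Jawerth, V.~Popov \cite{DJP}. They include $BV(\rr^2)\subset L^2(\rr^2)$, which was studied by A.~Cohen, R.~DeVore, P.~Petrushev, H.~Xu \cite{CDPX} by means of dyadic rings; see also Y.~Hu, K.~Kopotun, X.~Yu \cite{HKY} and Yu.~Brudnyi \cite{Br}. R.~Gribonval, G.~Kutyniok, M.~Nielsen, F.~Voigtlaender \cite{GKNV} and M.~Ali, A.~Nouy \cite{AN} transferred $n$-term estimates to networks. For ReLU networks on the line, this gives the exponent $s/d$, in general with a small loss. The lower estimates based on the VC dimension only exclude exponents larger than $2s/d$. To our knowledge, it has remained open which exponent is the true one. The aim of this paper is to decide this question.

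We phrase our constructions using a notion of J.~Gulgowski, A.~Kamont, M.~Passenbrunner \cite{GKP}. They cut a chain of nested atoms greedily into \emph{fat chains}, along which the measure changes by a bounded factor, and treat each fat chain as one ring, however many atoms it contains. In their work, long fat chains are what distinguishes approximation by polynomials on atoms from approximation by a local orthonormal system. We measure fatness by the local smoothness of the function to be approximated. Long fat chains then distinguish real parameters from binary digits. A chain of length $h$ can be specified by about $h$ digits or by a bounded number of reals. Under \eqref{eq:strict} the relevant chains are short on average, and digits are cheaper. On the line they can be arbitrarily long, and we show that the reals are then indispensable.

\subsection{Setting of the problem and formulation of the results}
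A \emph{network} is given by an acyclic directed graph with $d$ input nodes. Every other node computes an affine function of the values of its predecessors. Except at the single output node, this is followed by $\sigma(t)=\max(t,0)$. The \emph{parameters} are the coefficients of these affine functions, one for each edge and one for each non-input node. They are arbitrary real numbers. Let $\cnn_n$ be the set of functions computed by networks with at most $n$ parameters.

Throughout the paper,
\[
1\le p\le\infty,\qquad 0<q<p,\qquad \alpha=\frac1q-\frac1p,\qquad s=d\alpha,\qquad J=\Big\lfloor\frac{\log_2n}{d}\Big\rfloor .
\]
For a space $X$ of functions on $\rr^d$ and a family $\cgg$, put
\[
E(X,\cgg)=\sup_{\|f\|_X\le1}\ \inf_{g\in\cgg}\|f-g\|_{L^p([0,1]^d)},\qquad E_n(X)=E(X,\cnn_n).
\]
A \emph{weight} is a sequence $w$ with $w(0)=1$ and $w(j)\le w(j+1)\le Dw(j)$. Fix an integer $k$ with $2^k>2^sD$, let $\omega_k$ be the modulus of smoothness of order $k$, and set
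\[
\|f\|_{B^{s,w}_{q,r}}=\|f\|_{L^q(\rr^d)}+\big\|\big(2^{js}w(j)\,\omega_k(f,2^{-j})_q\big)_{j\ge0}\big\|_{\ell^r}.
\]
For $w\equiv1$ this is the Besov space $B^s_{q,r}$. The constants implicit in $\lesssim$ and $\simeq$ depend only on $d,p,q,r,k,D$.

Our first result gives the rates on the line.

\begin{theo}\label{thm:line}
The following statements are true.
\begin{itemize}
\item[(A)] Let $s$ be an integer and $q\ge1$, and assume that $p<\infty$ or $q=1$. Then
\[
E_n(W^{s,q})\simeq n^{-s/d}.
\]
\item[(B)] Let $0<r<p<\infty$, or let $p=\infty$ and $0<r\le1$. Then
\[
E_n(B^s_{q,r})\simeq n^{-(1/\max(q,r)-1/p)}.
\]
\end{itemize}
\end{theo}

The second result describes how the doubled exponent appears as one leaves the line.

\begin{theo}\label{thm:transition}
Assume that $p<\infty$ or $q\le1$. For every weight $w$,
\[
E_n(B^{s,w}_{q,q})\simeq\rho_n(w):=n^{-2s/d}\max_{1\le h\le n}\frac{h^{s/d}}{w(2J+h)} .
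\]
\end{theo}

In both theorems, the upper estimates are attained by networks of bounded width. The lower estimates on the line do not depend on the activation function.

\begin{theo}\label{thm:definable}
Let $X$ be one of the spaces in Theorem~\ref{thm:line}, and let $n^{-\beta}$ be the rate stated there. Let $G:[0,1]^d\times\rr^n\to\rr$ be definable in an o-minimal expansion of the real field, and put $\cgg=\{G(\cdot,\theta):\theta\in\rr^n\}$. Then $E(X,\cgg)\gtrsim n^{-\beta}$, with a constant independent of $G$.
\end{theo}

By A.~Wilkie's theorem \cite{Wi}, this covers every fixed architecture built from arithmetic operations, comparisons, $\exp$ and $\log$. Examples are networks with sigmoid or $\tanh$ activation and networks with softmax attention. No such statement can hold under \eqref{eq:strict}, because a compact set is approximated arbitrarily well by a finite set of polynomials.

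Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:geom} we prove upper and lower estimates in terms of atoms and rings. These are applied to Sobolev and Besov spaces in Section~\ref{sec:spaces}, where the three theorems are proved. Section~\ref{sec:special} treats some special cases.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Polynomials on atoms and rings}
Let $\Omega=[0,1)^d$, and let $\caa_j$ be the collection of half-open dyadic cubes in $\Omega$ with side length $2^{-j}$. We call them \emph{atoms} of generation $j$. For an atom $Q$, we write $j(Q)$ for its generation, $\widehat Q$ for its parent and $x_Q$ for its lower corner. Its \emph{local coordinates} are $\xi_Q(x)=2^{j(Q)}(x-x_Q)$.

A \emph{ring} is a set $Q\setminus Q'$, where $Q'\subsetneq Q$ are atoms. A \emph{piece} is an atom $Q$ or a ring $Q\setminus Q'$, and in both cases $Q$ is called its \emph{outer atom}. For an atom we put $Q'=\emptyset$.

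Let $\cpp$ be the space of polynomials of degree less than $k$ in each variable. The \emph{coefficients of $\pi\in\cpp$ on $Q$} are those with respect to the monomials $\xi_Q^\gamma$. We put
\[
e(f,R)_t=\inf_{\pi\in\cpp}\|f-\pi\|_{L^t(R)}.
\]
Every piece contains a child of its outer atom. Since $\cpp$ has finite dimension, this yields the following form of the stability property used in \cite{GKP}.

\begin{fact}\label{f:stable}
Let $R$ be a piece with outer atom $Q$, let $\pi\in\cpp$ and $t\in\{p,q\}$. Then $|Q|^{-1/t}\|\pi\|_{L^t(R)}$, $\|\pi\|_{L^\infty(Q)}$ and the largest modulus of the coefficients of $\pi$ on $Q$ are comparable.
\end{fact}

The next estimate is well known. We include a proof by the method of L.I.~Hedberg \cite{He}.

\begin{fact}\label{f:sum}
Let $0<\tau<p<\infty$, or let $p=\infty$ and $0<\tau\le1$. For polynomials $p_Q\in\cpp$ indexed by atoms,
\[
\Big\|\sum_Q|p_Q|\one_Q\Big\|_p\le C_\tau\Big(\sum_Q\|p_Q\|_{L^p(Q)}^\tau\Big)^{1/\tau}.
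\]
\end{fact}

\begin{proof}
The case $p=\infty$ is clear. For $p<\infty$, put $a_Q=\|p_Q\|_{L^p(Q)}$, $A^\tau=\sum a_Q^\tau$ and $H^\tau=\sum a_Q^\tau|Q|^{-1}\one_Q$. For $x\in Q\in\caa_j$, Fact~\ref{f:stable} gives
\[
|p_Q(x)|\lesssim a_Q|Q|^{-1/p}\le\min\big(A2^{jd/p},\,H(x)2^{-jd(1/\tau-1/p)}\big).
\]
The sum of the right hand side over $j$ is at most $C_\tau A^{1-\tau/p}H(x)^{\tau/p}$. It remains to use $\int H^\tau=A^\tau$.
\end{proof}

We also need Whitney's estimate in the following form, cf.\ R.~DeVore, V.~Popov \cite{DP}.

\begin{fact}\label{f:whitney}
For $f\in L^q(\rr^d)$ and $j\ge0$, we have $\sum_{Q\in\caa_j}e(f,Q)_q^q\lesssim\omega_k(f,2^{-j})_q^q$.
\end{fact}

\subsection{Programs and networks}
It is convenient to describe networks as programs. A \emph{program} acts on real registers, whose number is bounded in terms of $d$ and $k$. Initially they contain the coordinates of $x\in\Omega$ and zeros. Each instruction overwrites one register, either with an affine function of the registers or with
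\begin{equation}\label{eq:test}
u\cdot\one_{[0,\infty)}(v),
\end{equation}
where $u,v$ are the contents of two registers. The \emph{length} of a program is the number of its instructions, and its \emph{output} is the final content of a designated register.

A program is \emph{admissible} if there is a generation $m$ with the following property: on the interior of each atom in $\caa_m$, every quantity $v$ tested in \eqref{eq:test} is either constant or a nowhere vanishing affine function of $x$.

The next lemma removes the discontinuities by the median argument of \cite{LSYZ}.

\begin{lem}\label{lem:median}
Let $X$ be one of the spaces in Theorems~\ref{thm:line} and~\ref{thm:transition}. Suppose that for each $f$ in the unit ball of $X$ there is an admissible program of length at most $L$, $L\ge1$, whose output $g$ satisfies $\|f-g\|_{L^p(\Omega)}\le\rho$. Then $E_{CL}(X)\lesssim\rho$ for a constant $C=C(d,k)$, and networks of bounded width suffice.
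\end{lem}

\begin{proof}
Consider first one admissible program. For $\delta>0$, let $K_\delta$ be the set of points of $\Omega$ all of whose coordinates have distance at least $\delta$ from $2^{-m}\mathbb Z$. On the compact set $K_\delta$, all registers are bounded by some $A$, and all tested quantities avoid some interval $(-\eta,0)$. There, \eqref{eq:test} equals
\[
\sigma\big(u+A(b-1)\big)-\sigma\big(-u+A(b-1)\big),\qquad b=\sigma(1+v/\eta)-\sigma(v/\eta).
\]
Registers are carried from layer to layer by $u=\sigma(u)-\sigma(-u)$. Hence a network of bounded width with $O(L)$ layers agrees with the program on $K_\delta$.

Now let $\|f\|_X\le1$. For $i=0,\ldots,2d$, put $t_i=\frac{i}{2d+1}(1,\ldots,1)$. The functions $f_i(x)=f(2x-t_i)$ satisfy $\|f_i\|_X\lesssim1$. So there are outputs $g_i$ with $\|f_i-g_i\|_{L^p(\Omega)}\lesssim\rho$. Choose a common generation $m$, and networks $G_i$ that agree with $g_i$ on $K_\delta$.

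For $y\in[0,1]^d$, the points $x^i=(y+t_i)/2$ lie in $\Omega$, and $f_i(x^i)=f(y)$. If $i\ne i'$, then $(i-i')/(2d+1)$ is not a dyadic rational. Thus, if $\delta$ is small, then for each $\nu$ at most one of the coordinates $x^i_\nu$ is closer than $\delta$ to $2^{-m}\mathbb Z$. It follows that $G_i(x^i)=g_i(x^i)$ for at least $d+1$ of the $2d+1$ indices. The median $G(y)$ of the numbers $G_i(x^i)$ therefore satisfies
\[
|f(y)-G(y)|\le\max_i|f_i(x^i)-g_i(x^i)|.
\]
The median is a maximum of minima, so it is computed by a network of bounded size. Taking $L^p$ norms finishes the proof.
\end{proof}

\subsection{Growth functions}
For a family $\cgg$, let $\Pi_\cgg(M)$ be the largest possible number of distinct sets $\{i\le M:g(x_i)>y_i\}$, $g\in\cgg$, where $x_1,\ldots,x_M\in[0,1]^d$ and $y_1,\ldots,y_M\in\rr$ are fixed.

\begin{fact}\label{f:growth}
The following estimates hold.
\begin{itemize}
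\item[(i)] $\log_2\Pi_{\cnn_n}(M)\lesssim n(n+\log_2M)$.
\item[(ii)] For a family $\cgg$ as in Theorem~\ref{thm:definable}, there is $C_\cgg$ such that $\Pi_\cgg(M)\le C_\cgg M^n$ for all $M$.
\end{itemize}
\end{fact}

\begin{proof}
For (i) we follow P.~Goldberg, M.~Jerrum \cite{GJ}. There are at most $2^{Cn^2}$ graphs, so we may fix one. Given the input $x_i$ and the set of active nodes, the affine function at each node is a polynomial of degree at most $n$ in the parameters. Subtract $y_i$ at the output node. Altogether we get at most $Mn2^n$ polynomials, and their signs determine the set $\{i:g(x_i)>y_i\}$. By Warren's theorem in the form of \cite{GJ}, $m\ge n$ polynomials of degree at most $n$ in $n$ variables have at most $(8em)^n$ sign patterns. This gives (i).

Item (ii) is the theorem that $M$ members of a definable family of subsets of $\rr^n$ generate a Boolean algebra with $O(M^n)$ atoms; see \cite{Ba,ADHMS}. It is applied to the sets $\{\theta:G(x,\theta)>y\}$.
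\end{proof}

For very large $M$, (i) is much stronger than the estimate $\log_2\Pi_{\cnn_n}(M)\lesssim n^2\log_2M$ that follows from the VC dimension. This is the source of our improvement of the lower estimates.

\section{Geometric conditions for network approximation}\label{sec:geom}

We proceed as follows. In Section~\ref{sec:fat} we use fat chains to divide $\Omega$ into $O(n)$ pieces. In Section~\ref{sec:code} we show what can be achieved on one piece with $O(n)$ binary digits. Section~\ref{sec:net} builds a program that spends a bounded number of real parameters on each piece, one of which stores these digits. Section~\ref{sec:upper} collects the upper estimates, and Section~\ref{sec:lower} gives the lower estimate.

\subsection{Fat chains and partitions into atoms and rings}\label{sec:fat}

\begin{defn}
A \emph{control} is a nonnegative function $\mu$ on the atoms such that $\sum_{\widehat P=Q}\mu(P)\le\mu(Q)$ for all $Q$, and $\max_{Q\in\caa_j}\mu(Q)\to0$ as $j\to\infty$. For a ring we put $\mu(Q\setminus Q')=\mu(Q)-\mu(Q')$.

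A sequence $Q_0\supset\cdots\supset Q_L$ in which each atom is a child of the preceding one is a \emph{full chain}. It is \emph{fat} if $\mu(Q_L)\ge\mu(Q_0)/2$.
\end{defn}

These are the notions of \cite{GKP}, with $\mu$ in the place of the probability measure. The following lemma is a version of the ring algorithm of \cite{CDPX}, phrased in terms of fat chains.

\begin{lem}\label{lem:partition}
Let $\mu$ be a control with $\mu(\Omega)\le1$. Then $\Omega$ has a partition into $O(n)$ pieces $R$ such that $\mu(R)\le2/n$ and all outer atoms have generation at least $J$.
\end{lem}

\begin{proof}
Call an atom $Q$ \emph{heavy} if $\mu(Q)>2/n$. There are only finitely many heavy atoms. For a heavy $Q$, consider all atoms $P\subset Q$ with $\mu(P)\ge\mu(Q)-1/n$. Each of them has $\mu(P)>\mu(Q)/2$, so no two are disjoint. Hence they form a finite fat chain starting at $Q$. Let $Q^\flat$ be its smallest member. Then
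\begin{equation}\label{eq:flat}
\mu(Q)-\mu(Q^\flat)\le1/n,\qquad \mu(P)<\mu(Q)-1/n\quad\text{for each child $P$ of $Q^\flat$}.
\end{equation}

We first visit all atoms of $\caa_J$. A visited atom that is not heavy becomes a piece. If a visited atom $Q$ is heavy, then $Q\setminus Q^\flat$ becomes a piece, unless it is empty, and the children of $Q^\flat$ are visited. This procedure terminates and gives a partition with $\mu(R)\le2/n$.

For a visited heavy atom $Q$, let $H(Q)$ be the number of visited heavy atoms contained in $Q$. We claim that $H(Q)\le2n\mu(Q)-1$. Let $P_1,\ldots,P_l$ be the heavy children of $Q^\flat$. By induction,
\[
H(Q)\le1+2n\sum_{i=1}^l\mu(P_i)-l.
\]
The claim follows for $l\ge2$ from $\sum\mu(P_i)\le\mu(Q)$, for $l=1$ from \eqref{eq:flat}, and for $l=0$ from $\mu(Q)>2/n$. Thus at most $2n$ heavy atoms are visited. The number of pieces is at most $2^{dJ}+2^{d+1}n\lesssim n$.
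\end{proof}

\subsection{Coded splines}\label{sec:code}

A \emph{tree} with root $Q$ is a finite collection $\ctt$ of atoms obtained from $\{Q\}$ by repeatedly adding all children of a minimal member. Its minimal members, the \emph{leaves}, form a partition of $Q$.

\begin{defn}
A \emph{coded spline} on $Q$ is given by a tree $\ctt$ with root $Q$, a number $\lambda>0$ and polynomials $\pi_T\in\cpp$, $T\in\ctt$, such that
\begin{equation}\label{eq:coded}
\pi_T=\pi_{\widehat T}+\lambda|T|^{-1/p}\sum_\gamma z_{T,\gamma}\,\xi_T^\gamma,\qquad z_{T,\gamma}\in\mathbb Z,\quad T\ne Q.
\end{equation}
The spline equals $\pi_T$ on each leaf $T$. Its \emph{length} is $\sum_{T\ne Q}\log_2(2+|z_T|)$, where $|z_T|=\max_\gamma|z_{T,\gamma}|$.
\end{defn}

The polynomial $\pi_Q$ is arbitrary. In particular, every element of $\cpp$ is a coded spline of length $0$. The next lemma uses tree encoding in the spirit of M.~Birman, M.~Solomyak \cite{BS} and A.~Cohen, W.~Dahmen, I.~Daubechies, R.~DeVore \cite{CDDD}.

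\begin{lem}\label{lem:code}
Assume that $p<\infty$ or $q\le1$. Let $j(Q)\ge J$, and let $F=\pi+\sum_{P\subsetneq Q}p_P\one_P$ on $Q$, where $\pi,p_P\in\cpp$ and
\[
\sum_{P\subsetneq Q}b_P\le1,\qquad b_P:=\big(w(j(P))\|p_P\|_{L^p(P)}\big)^q .
\]
Then there is a coded spline $S$ on $Q$ of length $O(n)$ such that
\[
\|F-S\|_{L^p(Q)}\lesssim\varepsilon_n:=\max_{1\le h\le n}\frac{(h/n)^\alpha}{w(2J+h)}.
\]
\end{lem}

\begin{proof}
For an atom $T\subset Q$, put $i(T)=j(T)-j(Q)$ and $\nu(T)=\sum_{P\subset T}b_P$, with $b_Q=0$. We split $T$ if $i(T)\le J$, or if $i(T)=J+h$ with $h\ge1$ and $\nu(T)>h/n$. If an atom is split, so are its ancestors in $Q$, and no atom with $h\ge n$ is split. Let $\ctt$ consist of the split atoms and their children.

There are $O(2^{dJ})=O(n)$ split atoms with $i(T)\le J$. Every other split atom contains a minimal split atom. A minimal split atom $T$ with $i(T)=J+h$ is contained in exactly $h<n\nu(T)$ split atoms of the second kind. The minimal split atoms are disjoint, so there are at most $n$ split atoms of the second kind. Hence $\card\ctt\lesssim n$.

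Put $\pi^*_T=\pi+\sum_{T\subset P\subsetneq Q}p_P$. A leaf $T$ has $i(T)=J+h$ with $1\le h\le n$ and $\nu(T)\le h/n$, and its generation is at least $2J+h$. By Fact~\ref{f:sum},
\[
\|F-\pi^*_T\|_{L^p(T)}\lesssim\frac{\nu(T)^{1/q}}{w(2J+h)}\le\nu(T)^{1/p}\varepsilon_n .
\]
So the function equal to $\pi_T^*$ on each leaf approximates $F$ with error $O(\varepsilon_n)$.

It remains to round. Let
\[
\lambda=n^{-1/q}/w(2J+1)\le n^{-1/p}\varepsilon_n,\qquad \pi_Q=\pi.
\]
Going down the tree, choose $z_T$ in \eqref{eq:coded} so that the coefficients of $\pi_T-\pi^*_T$ on $T$ have modulus at most $\lambda|T|^{-1/p}$. Then $\|\pi_T-\pi_T^*\|_{L^p(T)}\lesssim\lambda$. As there are $O(n)$ leaves, the resulting spline $S$ satisfies the asserted estimate.

To bound its length, write
\[
\pi_T-\pi_{\widehat T}=(\pi_T-\pi_T^*)+p_T+(\pi^*_{\widehat T}-\pi_{\widehat T}).
\]
Since $j(T)\ge J+i(T)$, Fact~\ref{f:stable} gives
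\[
|z_T|\lesssim1+\lambda^{-1}\|p_T\|_{L^p(T)}\le1+(nb_T)^{1/q}D^{(J+1-i(T))_+}.
\]
Consequently $\log_2(2+|z_T|)\lesssim1+nb_T+(J+1-i(T))_+$. The sum over $T\in\ctt$ is $O(n)$, because $\sum_{i\le J}2^{di}(J+1-i)\lesssim2^{dJ}\le n$.
\end{proof}

\subsection{Programs for atoms and rings}\label{sec:net}

\begin{prop}\label{prop:program}
Let $\Omega$ be partitioned into at most $C_0n$ pieces $R$. For each of them, let $S_R$ be a coded spline of length at most $C_0n$ on the outer atom of $R$, and put $S=\sum_RS_R\one_R$. Then there is an admissible program of length at most $C(C_0,d,k)\,n$ whose output $g$ satisfies
\[
\|g-S\|_{L^p(\Omega)}\lesssim2^{-n}\|S\|_{L^p(\Omega)}.
\]
\end{prop}

\begin{proof}
We first describe each spline by a word over a finite alphabet. Consider registers $\xi,\xi^*\in\rr^d$, two coefficient vectors $c,c^*$, and two scalars $u,t$. We use the following \emph{commands}, each of which is a program of bounded length.
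\begin{itemize}
\item For $\epsilon\in\{0,1\}^d$, \emph{go down}: replace $\xi$ by $2\xi-\epsilon$ and $u$ by $2^{d/p}u$, and replace $c$ by the coefficients of the same polynomial in the new coordinates. This is an invertible affine map, and its inverse is the command \emph{go up}.
\item The assignments $t\leftarrow0$, $t\leftarrow2t$, $t\leftarrow t+u$ and $c_\gamma\leftarrow c_\gamma\pm t$.
\item \emph{Store}: if $\xi\in[0,1)^d$, copy $(\xi,c)$ to $(\xi^*,c^*)$.
\item Do nothing.
\end{itemize}
The number $B$ of commands depends only on $d$ and $k$. For an integer vector $z$, binary expansion shows that $O(\log_2(2+|z|))$ commands add $\pm uz$ to $c$.

Let $S_R$ have root $Q$, tree $\ctt$ and step $\lambda$. Start with $\xi=\xi_Q(x)$, $u=\lambda|Q|^{-1/p}$, and $c$ equal to the coefficients of $\pi_Q$ on $Q$. Traverse $\ctt$ depth first. On entering $T\neq Q$, go down and add $uz_T$ to $c$. At a leaf, store. On leaving $T$, subtract $uz_T$ and go up. By \eqref{eq:coded}, at the node $T$ we have $\xi=\xi_T(x)$, and $c$ contains the coefficients of $\pi_T$ on $T$. So at the end, $(\xi^*,c^*)$ contains these data for the leaf $T$ with $x\in T$.

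This gives a word of $O(n)$ commands. We pad the words of all pieces to a common length $L=O(n)$. We number the commands by $0,\ldots,B-1$, and let $\theta_R\in[0,1)$ be the number whose $L$ digits in base $B$ spell the word of $R$. The program has three stages.

\textsc{Stage 1: finding the piece.} The function $\one_R=\one_Q-\one_{Q'}$ is computed by a bounded number of comparisons of coordinates of $x$ with dyadic rationals. This holds however long the chain from $Q$ to $Q'$ is. Going through the pieces one by one, we load the initial values of $\xi,u,c$ and the number $\theta=\theta_R$ for the piece $R$ that contains $x$. This takes $O(n)$ instructions.

Next, we truncate each coordinate of $\xi$ to $\lceil C_0n\rceil+n$ binary digits. A digit of $v\in[0,1)$ is obtained by $b=\one_{[0,\infty)}(v-1/2)$, $v\leftarrow2v-b$, so this takes $O(n)$ instructions. The tests made so far are admissible. From now on we only use quantities that are constant on the atoms of some fixed generation, so all later tests are admissible as well.

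\textsc{Stage 2: reading the word.} We repeat the following step $L$ times. Find the leading digit of $\theta$ by $B-1$ comparisons, and shift it out. Run each of the $B$ commands on a copy of the registers, and use \eqref{eq:test} to keep the result only if the number of the command equals the digit. This takes $O(n)$ instructions and executes the word of $R$.

Every leaf lies at most $C_0n$ generations below the root. Hence the truncation does not change the leaf $T$ that is selected, and $\xi^*$ is $\xi_T(x)$ truncated to at least $n$ digits.

\textsc{Stage 3: evaluating the polynomial.} The product of the content of any register with a number $\sum_{i\le n}b_i2^{-i}$, $b_i\in\{0,1\}$, is computed exactly by $O(n)$ instructions: extract the digits successively and use \eqref{eq:test}. A bounded number of such products gives the value $g(x)$ of the polynomial with coefficients $c^*$ at the point $\xi^*$ truncated to $n$ digits. By Fact~\ref{f:stable},
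\[
|g(x)-S(x)|\lesssim2^{-n}\|\pi_T\|_{L^\infty(T)},\qquad x\in T\cap R.
\]
The set $T\cap R$ is empty or is a piece with outer atom $T$. Using Fact~\ref{f:stable} again, we get $\|g-S\|_{L^p(T\cap R)}\lesssim2^{-n}\|S\|_{L^p(T\cap R)}$. These sets form a partition of $\Omega$, and the assertion follows.
\end{proof}

\subsection{The upper estimate in general}\label{sec:upper}

\begin{theo}\label{thm:upper}
Let $\|f\|_{L^p(\Omega)}\le1$. In each of the following cases, there is an admissible program of length $O(n)$ whose output $g$ has the stated property.
\begin{itemize}
\item[(i)] Let $0<\tau<p$. If $\mu$ is a control with $\mu(\Omega)\le1$, and $e(f,R)_p\le\mu(R)^{1/\tau}$ for all pieces $R$, then $\|f-g\|_{L^p(\Omega)}\le C_\tau n^{1/p-1/\tau}$.
\item[(ii)] Assume that $p<\infty$ or $q\le1$. If $f=\pi+\sum_{P\ne\Omega}p_P\one_P$ with $\pi,p_P\in\cpp$ and $\sum_P\big(w(j(P))\|p_P\|_{L^p(P)}\big)^q\le1$, then $\|f-g\|_{L^p(\Omega)}\lesssim\rho_n(w)$.
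\end{itemize}
\end{theo}

\begin{proof}
For (i), take the partition from Lemma~\ref{lem:partition}, and let $S_R$ be a best polynomial approximation of $f$ on $R$. There are $O(n)$ pieces, and the error on each is at most $(2/n)^{1/\tau}$. Thus $\|f-S\|_p\le C_\tau n^{1/p-1/\tau}$. Now apply Proposition~\ref{prop:program}.

For (ii), put $p_\Omega=0$ and apply Lemma~\ref{lem:partition} to the control
\[
\mu(Q)=\sum_{P\subset Q}\big(w(j(P))\|p_P\|_{L^p(P)}\big)^q.
\]
On a piece $R=Q\setminus Q'$ of the partition, $f$ coincides with
\[
F_R=\Big(\pi+\sum_{P\supset Q}p_P\Big)+\sum_{P\subsetneq Q,\ P\not\subset Q'}p_P\one_P .
\]
Since $\mu(R)\le2/n$, Lemma~\ref{lem:code} applies to $(n/2)^{1/q}F_R$. It gives a coded spline $S_R$ of length $O(n)$ with $\|f-S_R\|_{L^p(R)}\lesssim n^{-1/q}\varepsilon_n$. Summing over the pieces, we obtain
\[
\|f-S\|_p\lesssim n^{-\alpha}\varepsilon_n=\rho_n(w).
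\]
Proposition~\ref{prop:program} adds an error $O(2^{-n})$. This is $O(\rho_n(w))$, because $\rho_n(w)\ge n^{-2\alpha}D^{-2J-1}$.
\end{proof}

\subsection{Long chains and the lower estimate}\label{sec:lower}

Fix $\varphi\in C_c^\infty((0,1)^d)$ that equals $1$ on $Y=[1/4,3/4]^d$. For an atom $Q$, put $\varphi_Q=|Q|^{-1/p}\varphi\circ\xi_Q$.

Let $C_1,\ldots,C_N$ be all the atoms of one generation. Fix integers $h\ge5$ and $h_1,\ldots,h_N\in[h,2h]$. A \emph{candidate} is an atom contained in some $C_i$ and lying $h_i$ generations below it. A \emph{configuration} $\Gamma$ is a set of candidates with exactly one member in each $C_i$, and we put
\[
f_\Gamma=\sum_{Q\in\Gamma}\varphi_Q.
\]
Thus $f_\Gamma$ is concentrated at the ends of $N$ chains of length at least $h$, which are fat with respect to $|f_\Gamma|^p\,dx$. We show that a good approximation has to locate most of these ends. The passage from $L^p$ norms to point values by a shifted grid is as in \cite{Si}.

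\begin{prop}\label{prop:lower}
Let $\cgg$ be a family of measurable functions such that
\begin{equation}\label{eq:small}
\log_2\Pi_\cgg(N2^{2hd})\le Nhd/4 .
\end{equation}
Then there is a configuration $\Gamma$ with $\|f_\Gamma-g\|_{L^p(\Omega)}\ge2^{-d-5}N^{1/p}$ for all $g\in\cgg$.
\end{prop}

\begin{proof}
Put $\eta=2^{-d-5}$ and $T=2^{hd}\ge32$. Each $C_i$ contains between $T$ and $T^2$ candidates, and all candidates are pairwise disjoint. Suppose that for every $\Gamma$ there is $g_\Gamma\in\cgg$ with $\|f_\Gamma-g_\Gamma\|_p<\eta N^{1/p}$.

For $y\in Y$ and a candidate $Q$, let $x_{Q,y}=\xi_Q^{-1}(y)$. The value $f_\Gamma(x_{Q,y})$ is $|Q|^{-1/p}$ if $Q\in\Gamma$, and $0$ otherwise. Define the set of candidates
\[
Z(\Gamma,y)=\big\{Q:g_\Gamma(x_{Q,y})>\tfrac12|Q|^{-1/p}\big\}.
\]
If $Q$ belongs to the symmetric difference $Z(\Gamma,y)\triangle\Gamma$, then $|f_\Gamma-g_\Gamma|\ge\frac12|Q|^{-1/p}$ at $x_{Q,y}$. For $p<\infty$, this gives
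\[
\frac1{|Y|}\int_Y\card\big(Z(\Gamma,y)\triangle\Gamma\big)\,dy\le2^{d+p}\|f_\Gamma-g_\Gamma\|_p^p<2^d(2\eta)^pN\le\frac N{16}.
\]
For $p=\infty$, the integrand vanishes almost everywhere. Averaging over $\Gamma$ and using Markov's inequality, we find $y\in Y$ such that
\begin{equation}\label{eq:close}
\card\big(Z(\Gamma,y)\triangle\Gamma\big)\le N/8
\end{equation}
for at least half of all configurations, hence for at least $T^N/2$ of them.

For this $y$, there are at most $\Pi_\cgg(NT^2)\le T^{N/4}$ different sets $Z=Z(\Gamma,y)$. Fix one for which \eqref{eq:close} has a solution $\Gamma$. Then $\card Z\le9N/8$. A solution is determined by $\Gamma\cap Z$ and by one candidate in each of the at most $N/8$ atoms $C_i$ that contain no member of $\Gamma\cap Z$. So there are at most $2^{9N/8}T^{N/4}$ solutions. We conclude that
\[
\tfrac12T^N\le2^{9N/8}T^{N/2},
\]
which is false for $T\ge32$.
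\end{proof}

\begin{co}\label{co:lower}
For $h\ge5$, let $N=N(n,h)$ be the least power of $2^d$ that is not smaller than $C_1n^2/\min(h,n)$. If the constant $C_1=C_1(d)\ge1$ is large enough, then \eqref{eq:small} holds for $\cgg=\cnn_n$.
\end{co}

\begin{proof}
We have $N\le2^dC_1n^2$. By Fact~\ref{f:growth}(i), the left hand side of \eqref{eq:small} is at most $C(1+\log_2C_1)\,n\max(n,h)$. The right hand side is at least $C_1n\max(n,h)/4$.
\end{proof}

\section{Sobolev and Besov spaces}\label{sec:spaces}

We now verify the assumptions of Theorem~\ref{thm:upper} and estimate the norms of the functions $f_\Gamma$. Constant factors in those assumptions are harmless, by homogeneity.

\subsection{Sobolev spaces}
The following Sobolev--Poincar\'e inequality on rings is known, cf.\ \cite{CDPX,Br}. We include a proof that also covers $p=\infty$. The point is that the constant does not depend on the length of the chain.

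\begin{lem}\label{lem:sobolev}
Let $d\ge2$, and let $s,p,q$ be as in Theorem~\ref{thm:line}{\rm(A)}. For $f\in W^{s,q}$ and every piece $R$,
\[
e(f,R)_p\lesssim\|\nabla^sf\|_{L^q(R)}.
\]
\end{lem}

\begin{proof}
Up to translation and dilation, there are finitely many sets that are an atom, an atom minus a child, or an atom minus a grandchild. Their interiors are connected and have the cone property. For these sets the inequality follows from the Sobolev and Rellich theorems \cite{AF}. It is invariant under dilations, since $s=d(1/q-1/p)$.

Now let $R=Q_0\setminus Q_L$ for a full chain $Q_0\supset\cdots\supset Q_L$ with $L\ge3$. For $1\le i<L$, put $U_i=Q_{i-1}\setminus Q_{i+1}$, and choose $\pi_i\in\cpp$ with
\[
\|f-\pi_i\|_{L^p(U_i)}\lesssim\delta_i:=\|\nabla^sf\|_{L^q(U_i)}.
\]
Since $U_i\cap U_{i+1}=Q_i\setminus Q_{i+1}$, Fact~\ref{f:stable} gives $\|\pi_{i+1}-\pi_i\|_{L^p(Q_i)}\lesssim\delta_i+\delta_{i+1}$. On $R$ we have
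\[
|f-\pi_1|\le\sum_{i=1}^{L-1}|f-\pi_i|\one_{U_i}+\sum_{i=1}^{L-2}|\pi_{i+1}-\pi_i|\one_{Q_i}.
\]
Each point lies in at most two of the sets $U_i$. This and $q<p$ bound the $L^p$ norm of the first sum by $C(\sum\delta_i^q)^{1/q}$. Fact~\ref{f:sum} with $\tau=q$ gives the same bound for the second sum. Finally, $\sum\delta_i^q\le2\int_R|\nabla^sf|^q$.
\end{proof}

\subsection{Besov spaces}
Let $\|f\|_{B^{s,w}_{q,r}}\le1$. For each atom $Q$, let $\pi_Q\in\cpp$ be a best approximation of $f$ in $L^q(Q)$. For $Q\neq\Omega$ and $j\ge1$, put
\[
p_Q=\pi_Q-\pi_{\widehat Q},\qquad a_Q=\|p_Q\|_{L^p(Q)},\qquad \gamma_j=\Big(\sum_{Q\in\caa_j}a_Q^q\Big)^{1/q},
\]
and let $a_\Omega=0$. By Fact~\ref{f:stable}, $a_Q\lesssim2^{j(Q)s}e(f,\widehat Q)_q$. So Fact~\ref{f:whitney} gives
\begin{equation}\label{eq:gamma}
\big\|(w(j)\gamma_j)_{j\ge1}\big\|_{\ell^r}\lesssim1,\qquad \|\pi_\Omega\|_{L^\infty(\Omega)}\lesssim1 .
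\end{equation}
It also shows that $f=\pi_\Omega+\sum_{P\neq\Omega}p_P\one_P$ in $L^q(\Omega)$, where the sum is taken by generations. In particular, on a piece $R=Q\setminus Q'$,
\begin{equation}\label{eq:onring}
f-\pi_Q=\sum_{P\subsetneq Q,\ P\not\subset Q'}p_P\one_P .
\end{equation}

\begin{lem}\label{lem:besov}
Let $p,q,r$ be as in Theorem~\ref{thm:line}{\rm(B)}, and put $\tau=\max(q,r)$. If $\|f\|_{B^s_{q,r}}\le1$, then there is a control $\mu$ with $\mu(\Omega)\lesssim1$ and $e(f,R)_p\lesssim\mu(R)^{1/\tau}$ for all pieces $R$. Moreover, $\|f\|_{L^p(\Omega)}\lesssim1$.
\end{lem}

\begin{proof}
Suppose first that $p<\infty$ or $q\le1$, and put $\mu(Q)=\sum_{P\subset Q}a_P^\tau$. By \eqref{eq:gamma}, $\mu(\Omega)\le\sum_j\gamma_j^\tau\lesssim1$. Fact~\ref{f:sum} bounds the $L^p$ norm of \eqref{eq:onring} by $C\mu(R)^{1/\tau}$.

In the remaining case, $p=\infty$ and $r\le1<q=\tau$. Put $\mu(Q)=\sum_{P\subset Q}a_P^q\gamma_{j(P)}^{1-q}$, omitting the terms with $a_P=0$. Then $\mu(\Omega)=\sum_j\gamma_j\lesssim1$. At each point, the sum in \eqref{eq:onring} has at most one term from each generation. By H\"older's inequality, its modulus is at most $\mu(R)^{1/q}(\sum_j\gamma_j)^{1-1/q}$.

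The last assertion follows from these estimates for $R=\Omega$ and from \eqref{eq:gamma}.
\end{proof}

\begin{lem}\label{lem:bumps}
Let $\Gamma$ be a finite set of disjoint atoms, with $N_\nu$ members in $\caa_\nu$. Then $f_\Gamma=\sum_{Q\in\Gamma}\varphi_Q$ satisfies
\[
\|f_\Gamma\|_{B^{s,w}_{q,r}}\lesssim\big\|(w(\nu)N_\nu^{1/q})_{\nu\ge0}\big\|_{\ell^r}.
\]
For integer $s$ and $q\geq1$, we also have $\|f_\Gamma\|_{W^{s,q}}\lesssim(\card\Gamma)^{1/q}$.
\end{lem}

\begin{proof}
The Sobolev estimate follows by scaling, since the supports are disjoint. For the Besov estimate, let $f_\nu$ be the part of $f_\Gamma$ coming from $\caa_\nu$. Then $\|f_\nu\|_q\lesssim2^{-\nu s}N_\nu^{1/q}$ and
\[
\omega_k(f_\nu,2^{-j})_q\lesssim\min(1,2^{(\nu-j)k})\,2^{-\nu s}N_\nu^{1/q}.
\]
Since $2^k>2^sD$, there is $\delta>0$ such that
\[
2^{js}w(j)\,\omega_k(f_\nu,2^{-j})_q\lesssim2^{-\delta|j-\nu|}w(\nu)N_\nu^{1/q}.
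\]
Now sum over $\nu$, using the subadditivity of $\omega_k(\cdot,t)_q^{\min(1,q)}$. Convolution with an exponentially decreasing sequence is bounded on every $\ell^t$, $t>0$, and the assertion follows.
\end{proof}

\subsection{Proofs of the main results}
In the upper estimates it suffices to use $O(n)$ parameters instead of $n$. Indeed, all the rates, including $\rho_n(w)$, decrease by at most a constant factor when $n$ is multiplied by a constant. For bounded $n$ we may take $g=0$.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
For the upper estimate in (A) with $d\ge2$, we apply Theorem~\ref{thm:upper}(i) with $\tau=q$ and $\mu(Q)=\int_Q|\nabla^sf|^q$. This is possible by Lemma~\ref{lem:sobolev}. Then we use Lemma~\ref{lem:median}. For $d=1$, the only case is $W^{1,1}$ with $p=\infty$. There, piecewise linear interpolation on $n$ intervals that carry equal parts of $\int_0^1|f'|$ has error $O(1/n)$. For (B), we combine Lemma~\ref{lem:besov}, Theorem~\ref{thm:upper}(i) and Lemma~\ref{lem:median}.

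For the lower estimates, note that the number $N=N(n,h)\simeq n$ in Corollary~\ref{co:lower} is the same for all $h\ge n$. Take $h=\max(N,5)$. By Proposition~\ref{prop:lower}, for each choice of $h_i\in[h,2h]$ there is a configuration $\Gamma$ such that $f_\Gamma$ has distance at least $cN^{1/p}$ from $\cnn_n$.

With $h_i=h$, Lemma~\ref{lem:bumps} bounds the norm of $f_\Gamma$ by $CN^{1/q}$, both in $W^{s,q}$ and in $B^s_{q,r}$. With $h_i=h+i$, it bounds the norm in $B^s_{q,r}$ by $CN^{1/r}$. Since $\cnn_n$ is invariant under multiplication by scalars, we may normalize $f_\Gamma$. This gives the lower estimates $cn^{1/p-1/q}$ and $cn^{1/p-1/r}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
By \eqref{eq:gamma} with $r=q$, we have $\sum_P(w(j(P))a_P)^q\lesssim1$ on the unit ball. Fact~\ref{f:sum} then gives $\|f\|_{L^p(\Omega)}\lesssim1$. The upper estimate follows from Theorem~\ref{thm:upper}(ii) and Lemma~\ref{lem:median}.

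For the lower estimate, let $h\ge5$, $N=N(n,h)$ and $h_i=h$. All candidates have generation
\[
j=h+d^{-1}\log_2N\le2J+h+C.
\]
Hence $w(j)\lesssim w(2J+h)$. Corollary~\ref{co:lower}, Proposition~\ref{prop:lower} and Lemma~\ref{lem:bumps} yield
\[
E_n(B^{s,w}_{q,q})\gtrsim\frac{N^{1/p}}{w(j)N^{1/q}}\gtrsim\frac{n^{-2\alpha}\min(h,n)^\alpha}{w(2J+h)}.
\]
For $1\le h\le4$, the right hand side is comparable to its value at $h=5$. Taking the maximum over $1\le h\le n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definable}]
Adding a parameter for a scalar factor, we may assume that $\cgg$ is invariant under multiplication by scalars. This replaces $n$ by $n+1$ and only affects the constant. Let $N$ be the least power of $2^d$ with $N\ge16n$. By Fact~\ref{f:growth}(ii),
\[
\log_2\Pi_\cgg(N2^{2hd})\le\log_2C_\cgg+n\log_2N+2nhd .
\]
Since $Nhd/4\ge4nhd$, condition \eqref{eq:small} holds for all sufficiently large $h$. Fix such an $h\ge N$. The proof of the lower estimates in Theorem~\ref{thm:line} now applies without change. Only $h$ depends on $C_\cgg$, and the resulting constant does not depend on $h$.
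\end{proof}

\section{Some special cases}\label{sec:special}

\subsection{Spaces close to the line}
In this subsection we assume that $p<\infty$ or $q\le1$. The weight $w(j)=2^{\varepsilon j}$ gives the space $B^{s+\varepsilon}_{q,q}$. For $0\le\varepsilon\le1$ we can take $D=2$ and one fixed $k>s+1$.

\begin{co}\label{co:eps}
Uniformly in $n\ge1$ and $0\le\varepsilon\le1$,
\[
E_n(B^{s+\varepsilon}_{q,q})\simeq(n+\varepsilon n^2)^{-(s+\varepsilon)/d}.
\]
\end{co}

\begin{proof}
Put $H=\min(n,1/\varepsilon)$. Then $\max_{1\le h\le n}h^\alpha2^{-\varepsilon h}\simeq H^\alpha$, and hence $\rho_n(w)\simeq n^{-2(s+\varepsilon)/d}H^\alpha$. It remains to note that $n+\varepsilon n^2\simeq n^2/H$ and $H^{\varepsilon/d}\simeq1$.
\end{proof}

For fixed $\varepsilon>0$, this is the rate of \cite{Si}. The corollary shows in addition that the best asymptotic constant in that rate is of order $\varepsilon^{-s/d}$, and that the doubled exponent sets in at $n\simeq1/\varepsilon$.

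Logarithmic weights produce all intermediate exponents.

\begin{co}
Let $w(j)=(1+j)^b$ with $b\ge0$. For $n\ge2$,
\[
E_n(B^{s,w}_{q,q})\simeq
\begin{cases}
n^{-s/d-b},& b\le s/d,\\
n^{-2s/d}(\log n)^{s/d-b},& b\ge s/d.
\end{cases}
\]
\end{co}

\begin{proof}
Up to a constant, the maximum of $h^\alpha(1+2J+h)^{-b}$ over $1\le h\le n$ is attained at $h=n$ if $b\le\alpha$, and at $h=1+J$ if $b\ge\alpha$.
\end{proof}

\subsection{Functions of bounded variation}
Let $d\ge2$ and $p=d/(d-1)$. The unit ball of $BV(\rr^d)$ contains that of $W^{1,1}$. By mollification, it is contained in the $L^p$ closure of the latter. Therefore Theorem~\ref{thm:line} gives
\[
E_n(BV)\simeq n^{-1/d}.
\]
In particular, for $BV(\rr^2)$ in $L^2$, networks of arbitrary depth have the same worst case rate $n^{-1/2}$ as the Haar thresholding of \cite{CDPX}.

\begin{rem}
For $r=p<\infty$, the lower estimate in the proof of Theorem~\ref{thm:line} gives $E_n(B^s_{q,p})\gtrsim1$. So the restriction $r<p$ in (B) is needed for the error to tend to zero.
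\end{rem}

\subsection{Individual functions}
The functions $f_\Gamma$ depend on $n$. Nevertheless, the exponent on the line cannot be improved for individual functions either. Write $e_n(f)$ for the distance from $f$ to $\cnn_n$ in $L^p([0,1]^d)$.

\begin{co}
Let $s,p,q$ be as in Theorem~\ref{thm:line}{\rm(A)}, and let $\delta_n>0$ tend to zero. Then there is $f\in W^{s,q}$ such that $e_n(f)$ is not $O(\delta_nn^{-s/d})$.
\end{co}

\begin{proof}
Otherwise, the closed sets
\[
K_m=\{f:e_n(f)\le m\delta_nn^{-s/d}\text{ for all }n\},\qquad m=1,2,\ldots,
\]
cover $W^{s,q}$. By Baire's theorem, one of them contains a ball. The difference of two elements of $\cnn_n$ belongs to $\cnn_{2n}$. Taking differences of elements of this ball, we get $E_{2n}(W^{s,q})=O(\delta_nn^{-s/d})$. This contradicts Theorem~\ref{thm:line}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R.A. Adams, J.J.F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, 2003.

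\bibitem{AN} M. Ali, A. Nouy, Approximation of smoothness classes by deep rectifier networks, \emph{SIAM J. Numer. Anal.} 59 (2021).

\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson, S. Starchenko, Vapnik--Chervonenkis density in some theories without the independence property, I, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{BMM} P.L. Bartlett, V. Maiorov, R. Meir, Almost linear VC-dimension bounds for piecewise polynomial networks, \emph{Neural Comput.} 10 (1998).

\bibitem{Ba} S. Basu, Combinatorial complexity in o-minimal geometry, \emph{Proc. Lond. Math. Soc.} 100 (2010).

\bibitem{BS} M.Sh. Birman, M.Z. Solomyak, Piecewise polynomial approximations of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967).

\bibitem{Br} Yu. Brudnyi, Nonlinear piecewise polynomial approximation and multivariate $BV$ spaces of a Wiener--L. Young type. I, \emph{J. Approx. Theory} 218 (2017).

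\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, Tree approximation and optimal encoding, \emph{Appl. Comput. Harmon. Anal.} 11 (2001).

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev, H. Xu, Nonlinear approximation and the space $BV(\rr^2)$, \emph{Amer. J. Math.} 121 (1999).

\bibitem{DHP} R. DeVore, B. Hanin, G. Petrova, Neural network approximation, \emph{Acta Numer.} 30 (2021).

\bibitem{DJP} R. DeVore, B. Jawerth, V. Popov, Compression of wavelet decompositions, \emph{Amer. J. Math.} 114 (1992).

\bibitem{DP} R. DeVore, V. Popov, Interpolation of Besov spaces, \emph{Trans. Amer. Math. Soc.} 305 (1988).

\bibitem{GJ} P.W. Goldberg, M.R. Jerrum, Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers, \emph{Mach. Learn.} 18 (1995).

\bibitem{GKNV} R. Gribonval, G. Kutyniok, M. Nielsen, F. Voigtlaender, Approximation spaces of deep neural networks, \emph{Constr. Approx.} 55 (2022).

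\bibitem{GKP} J. Gulgowski, A. Kamont, M. Passenbrunner, Properties of local orthonormal systems, Part II: geometric characterization of Bernstein inequalities, arXiv preprint, 2023.

\bibitem{He} L.I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{HKY} Y. Hu, K. Kopotun, X. Yu, On multivariate adaptive approximation, \emph{Constr. Approx.} 16 (2000).

\bibitem{LSYZ} J. Lu, Z. Shen, H. Yang, S. Zhang, Deep network approximation for smooth functions, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem{Si} J.W. Siegel, Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces, \emph{J. Mach. Learn. Res.} 24 (2023).

\bibitem{Su} T. Suzuki, Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces: optimal rate and curse of dimensionality, \emph{International Conference on Learning Representations}, 2019.

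\bibitem{Wi} A.J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, \emph{J. Amer. Math. Soc.} 9 (1996).

\bibitem{Ya} Y. Yang, On the optimal approximation of Sobolev and Besov functions using deep ReLU neural networks, \emph{Appl. Comput. Harmon. Anal.} (2025).

\bibitem{Y17} D. Yarotsky, Error bounds for approximations with deep ReLU networks, \emph{Neural Networks} 94 (2017).

\bibitem{Y18} D. Yarotsky, Optimal approximation of continuous functions by very deep ReLU networks, \emph{Conference on Learning Theory}, 2018.

\bibitem{YZ} D. Yarotsky, A. Zhevnerchuk, The phase diagram of approximation rates for deep neural networks, \emph{Advances in Neural Information Processing Systems} 33 (2020).

\end{thebibliography}

\end{document}
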